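\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\W}{\mathcal{W}}
\numberwithin{equation}{section}

\begin{document}
\title{Continuity for moving algebraic hypersurfaces at the derivative level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a $W^{d,1}$ curve of forms of degree $d$ defines a curve of hypersurfaces of $\C\PP^n$ that is absolutely continuous for the $q$-Wasserstein distance when $q<2d/(d-1)$, with a velocity that depends continuously on the coefficients. The range is sharp for $n\ge2$. This gives the extension to hypersurfaces that Parusi\'nski and Rainer proposed for their theorems on roots.
\end{abstract}
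\maketitle

\section{Introduction}

A basic problem of perturbation theory is to describe how the zeros of a polynomial move with its coefficients. Let $d\ge2$, $d':=d/(d-1)$ and $I:=[0,1]$, and consider a curve of monic polynomials of degree $d$ in one variable. If the coefficients are smooth and all roots are real, the roots are locally Lipschitz by a theorem of Bronshtein \cite{Br}. For complex roots, absolute continuity was conjectured by Spagnolo \cite{Sp}. Ghisi and Gobbino \cite{GG} found the optimal result for radicals, and Parusi\'nski and Rainer \cite{PR16,PR18} settled the general case: if the coefficients are in $C^{d-1,1}(I)$, every continuous root is in $W^{1,s}(I)$ for $s<d'$.

Since the passage from coefficients to roots is nonlinear, its continuity is a separate matter. Parusi\'nski and Rainer \cite{PR24} proved it for coefficients converging in $C^d$; see also \cite{PR26}. In particular, viewing the roots as a curve in the $2$-Wasserstein space, they showed that the metric speeds converge in $L^s(I)$ for $s<d'$. In \cite[\S1.1]{PR24} they leave open whether convergence in $C^{d-1,1}$ suffices, and they state the expectation that their results extend to algebraic hypersurfaces of $\PP^n:=\C\PP^n$. We settle both points.

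The setting is that of Antonini, Cavalletti and Lerario \cite{ACL}. Let $\mathcal H$ be the space of homogeneous polynomials of degree $d$ on $\C^{n+1}$, and let $\omega$ be the Fubini--Study form, with $\int\omega^n=1$. The zero set $Z_p$ of $p\in\mathcal H\setminus\{0\}$, counted with multiplicities, carries the probability measure
$$\mu_p:=\tfrac1d\,[Z_p]\wedge\omega^{n-1}.$$
Write $\W_q$ for the $q$-Wasserstein distance. The exponent $q=2$ is the distinguished one: by \cite{ACL}, it induces a K\"ahler metric of Weil--Petersson type on the space of smooth hypersurfaces.

Given a curve $t\mapsto p_t$, put $Z_t:=Z_{p_t}$, $\mu_t:=\mu_{p_t}$ and $h_t:=\dot p_t/p_t$. Suppose that the rational function $h_t$ has at most simple poles. Near a regular point of the set $Z_t$, let $f=0$ be a reduced equation and let $\ell$ be the multiplicity. The \emph{normal velocity} $v_t$ is the vector orthogonal to $Z_t$ such that
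\begin{equation}\label{velocity}
\ell\, Df(v_t)=-fh_t\quad\text{on }Z_t.
\end{equation}
It does not depend on $f$ or on the normalization of $p_t$. We record it through the measure $\dot\mu_t:=(v_t)_\#\mu_t$ on $T\PP^n$. Distances on $T\PP^n$ are the Euclidean ones given by a fixed isometric embedding of $\PP^n$ in a Euclidean space.

\begin{theorem}\label{main}
Let $n\ge1$, $1\le s<d'$ and $1<q<2d'$, and let $p\in W^{d,1}(I;\mathcal H\setminus\{0\})$.
\begin{enumerate}
\item[(i)] The velocity $v_t$ is defined for a.e. $t$. The curve $\mu_t$ is absolutely continuous for $\W_q$, with metric speed $\|v_t\|_{L^q(\mu_t)}$ a.e. If $\|p\|_{W^{d,1}}\le K$ and $|p_t|\ge1/K$ on $I$, then
$$\int_I\|v_t\|_{L^q(\mu_t)}^s\,dt\le C(n,d,q,s,K).$$
\item[(ii)] If $p^k\to p$ in $W^{d,1}$, then
$$\int_I\W_q(\dot\mu^k_t,\dot\mu_t)^s\,dt\to0.$$
In particular, the metric speeds converge in $L^s(I)$.
\item[(iii)] The bound in {\rm(i)} fails for $s=d'$, and it fails if $W^{d,1}$ is replaced by $C^{d-1,\gamma}$ with $\gamma<1$. If $n\ge2$ and $q\ge2d'$, both this bound and {\rm(ii)} fail, even for smooth curves converging in $C^d$.
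\end{enumerate}
\end{theorem}

Note that $C^{d-1,1}(I)\subset W^{d,1}(I)$, that $q=2$ is allowed in every degree, and that the hypersurfaces may be singular or non-reduced at any set of times. For smooth hypersurfaces, the description of the speed by the normal velocity comes from \cite{ACL}, where the regularity of families of zero sets is also discussed.

Slicing by complex lines and applying \cite{PR18} on each line controls $\iint|v_t|^q\,d\mu_t\,dt$ only for $q<d'\le2$, and this integral can be infinite for $q=d'$. So slicing never reaches $\W_2$. For $n\ge2$ we know of no earlier proof that all $C^\infty$ curves have finite $\W_2$-length. The difficulty is that the spatial norm must be taken first, while the points where the velocity is large move with time.

Our approach to continuity is taken from Gonz\'alez-Riquelme's work \cite{GR} on the centered Hardy--Littlewood maximal operator. He approximates the derivative of the limit function by a step function and splits the operator into a regular part and a local part. The local part commutes with the subtraction of lines, so a local variation bound forces its derivative to stay close to the step function. Roots behave in the same way. Splitting off a cluster of roots is an analytic operation, and from the cluster one may subtract its center, which is a line to first order. This gives Proposition \ref{continuity}.

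To pass to hypersurfaces, we identify a class of estimates that contains the estimate for roots and survives integration in a complex variable (Proposition \ref{stable}). Here too we subtract a moving center, now in the variable of integration, and the cost of doing so produces the exponent $2d'$. The induction uses maximal contact and coefficient ideals from resolution of singularities (see \cite{BM}), together with a finiteness argument of Denef and van den Dries \cite{DD}. Table \ref{table} shows the resulting picture.

\begin{table}[h]
\renewcommand{\arraystretch}{1.3}
\caption{The $\W_q$-speed in $L^s(I)$, $s<d'$, for $C^{d-1,1}$ coefficients}\label{table}
\begin{tabular}{|l|c|c|}
\hline
& Boundedness & Continuity\\ \hline
$n=1$, $q=2$ & YES: \cite{PR18} & YES: Theorem \ref{main} (\cite{PR24} for $C^d$)\\ \hline
$n\ge2$, $1<q<d'$ & YES: slicing, cf. \cite{ACL,PR18} & YES: Theorem \ref{main}\\ \hline
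$n\ge2$, $d'\le q<2d'$ & YES: Theorem \ref{main} & YES: Theorem \ref{main}\\ \hline
$n\ge2$, $q\ge2d'$ & NO: Theorem \ref{main} & NO: Theorem \ref{main}\\ \hline
\end{tabular}
\end{table}

\section{Preliminaries}

For a compact interval $J$ and $b\in W^{d,1}(J;\C^M)$ we use the norm
$$\|b\|_J:=\sup_J|b|+|J|^{d-1}\int_J|b^{(d)}|.$$
It is invariant under affine changes of variable, increases with $J$, and controls $|J|^l\sup_J|b^{(l)}|$ for $l<d$. By the chain rule, composition with a smooth map $\Phi$ is continuous on $W^{d,1}(J)$, and
\begin{equation}\label{composition}
\|b\|_J\le K\quad\Longrightarrow\quad\|\Phi\circ b\|_J\le C(\Phi,K).
\end{equation}
We often use that the derivative of a $W^{1,1}$ function vanishes a.e. on its zero set. Throughout, $1\le s<d'$.

The first lemma is a $W^{d,1}$ form of the estimate of Ghisi and Gobbino \cite{GG}.

\begin{lemma}\label{radical}
Let $g$ be real valued with $\|g\|_I\le K$. Put $u:=|g'||g|^{1/d-1}$, with $u:=0$ where $g'=0$. Then $\|u\|_{L^s(I)}\le C(d,s,K)$.
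\end{lemma}

\begin{proof}
It suffices to prove $\int_Eu\le C|E|^{1/d}$ for measurable $E\subset I$, since this gives $|\{u>\tau\}|\le C\tau^{-d'}$. Suppose that $g'$ has at most $d-2$ zeros in the interior of an interval $B$. Changing variables on each interval of monotonicity, and using $\int_Y|y|^{1/d-1}dy\le C|Y|^{1/d}$, we get
\begin{equation}\label{monotone}
\int_{E\cap B}u\le C\Big(|E\cap B|\,\sup_B|g'|\Big)^{1/d}.
\end{equation}
If $g'$ has at most $d-2$ zeros in $I$, we take $B=I$. Otherwise, for $t$ with $g'(t)\ne0$, let $r>0$ be the infimum of the radii for which $I\cap[t-r,t+r]$ contains at least $d-1$ zeros of $g'$. Then \eqref{monotone} applies to $B:=I\cap[t-r,t+r]$. For each larger radius, Rolle's theorem gives a zero of each of $g',\dots,g^{(d-1)}$. Letting the radius decrease to $r$, we obtain
$$\sup_B|g'|\le|B|^{d-2}\int_B|g^{(d)}|.$$
By Besicovitch's theorem, countably many such intervals cover $\{g'\ne0\}$ with bounded overlap. H\"older's inequality now yields
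$$\int_Eu\le C\Big(\sum_B|B|\Big)^{\frac{d-2}d}\Big(\sum_B\int_B|g^{(d)}|\Big)^{\frac1d}\Big(\sum_B|E\cap B|\Big)^{\frac1d}\le C|E|^{1/d}.$$
\end{proof}

A \emph{system of weights} on $\C^M$ consists of real numbers $e_1,\dots,e_M\le d$, at least one of them positive. Zero and negative weights are allowed. We write $b_+$ for the coordinates of positive weight, and
$$[b]:=\max_{e_i>0}|b_i|^{1/e_i},\qquad\delta_jb:=(2^{je_i}b_i)_i\quad(j\in\mathbb Z).$$
Thus $[\delta_jb]=2^j[b]$. The next covering is in the spirit of those in \cite{PR18}.

\begin{lemma}\label{stopping}
If $\|b\|_I\le K$, the set $\{b_+\ne0\}$ is covered by countably many intervals $J\subset I$, with numbers $0<\rho_J\le C$, such that
$$\rho_J/2\le[b]\le2\rho_J\ \text{ on }J,\qquad\|b_i\|_J\le2\rho_J^{e_i}\ \text{ if }e_i>0,\qquad\sum_J\rho_J^s|J|^{1-s}\le C.$$
Here $C$ depends only on $d,s,K$ and the weights.
\end{lemma}

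\begin{proof}
Let $\rho:=[b(t)]>0$, so that $\rho\le C$. Take $J=I\cap[t-r,t+r]$, with $r\le1$ maximal subject to
$$\|b_i-b_i(t)\|_J\le\varepsilon\rho^{e_i}\quad\text{whenever }e_i>0.$$
If $\varepsilon$ is small in terms of the weights, the first two properties hold with $\rho_J:=\rho$. If some $J$ equals $I$, we use it alone. Otherwise we select a subcover with bounded overlap. On each $J$, equality holds above for some $i$. As $\rho^{e_i}\ge c\rho^d$, there are two possibilities.

The first is $|J|^{d-1}\int_J|b^{(d)}|\ge c\rho_J^d$. These intervals satisfy $\sum(\rho_J/|J|)^d|J|\le C$, which suffices because $s<d$ and $\sum|J|\le C$.

The second is $\int_J|g'|\ge c\rho_J^{e_i}$, where $g$ is the real or imaginary part of $b_i$. Since $|g|\le2\rho_J^{e_i}$ on $J$, the function $u$ of Lemma \ref{radical} satisfies $\int_Ju\ge c\rho_J^{e_i/d}\ge c\rho_J$. Hence $\rho_J^s|J|^{1-s}\le C\int_Ju^s$, and we sum using that lemma.
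\end{proof}

For $a\in\C^\ell$ put $P_a(z):=z^\ell+\sum_ia_iz^{\ell-i}$. We recall three standard facts; see \cite[\S4]{PR18} and \cite[II.5.2]{Kato}.
\begin{itemize}
\item A factorization of $P_{a^0}$ into two coprime monic factors extends to $P_a=P_{\beta(a)}P_{\gamma(a)}$ for $a$ near $a^0$, with $\beta,\gamma$ holomorphic. We call this a \emph{splitting}.
\item The polynomial map $T$ given by $P_{T(a)}(z)=P_a(z-a_1/\ell)$ subtracts from the roots their center $-a_1/\ell$. Its first component is zero, and $T(a)=0$ exactly when all roots coincide.
\item A continuous curve $a$ has a \emph{continuous system of roots}, that is, $P_{a(t)}(z)=\prod_i(z-\lambda_i(t))$ with continuous $\lambda_i$.
\end{itemize}

\section{The auxiliary gauges}

Fix $1\le s<d'$ and $1\le q<2d'$. A \emph{gauge} on $\C^M$ is a Borel function $N:\C^M\times\C^M\to[0,\infty]$ with $N(b,\tau\xi)=\tau N(b,\xi)$ for $\tau>0$. We call a class of gauges, on spaces of all dimensions, \emph{stable} if it contains the gauges $|\xi|$ and is closed under the following operations.
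\begin{enumerate}
\item[(a)] Finite sums, and passage to a smaller gauge.
\item[(b)] \emph{Pull-back.} If $\Phi$ is holomorphic near a compact set $L$, then $\Phi_L^*N(b,\xi)$ is $N(\Phi(b),D\Phi(b)\xi)$ for $b\in L$, and $0$ otherwise.
\item[(c)] \emph{Averaging.} From a gauge on $\C^M\times\C$ we form $\sum_j\pi_jN((b,c_j),(\xi,0))$, where $(c_j)$ is bounded and $(\pi_j)$ is positive and summable.
\item[(d)] \emph{Homogenization.} Given a system of weights, we set
$$\widehat N(b,\xi):=2^{-j}N(\delta_jb,\delta_j\xi)\quad\text{if }2^{-j-1}<[b]\le2^{-j},\ j\in\mathbb Z.$$
If $b_+=0$, we set $\widehat N(b,\xi):=0$ when $\xi_+=0$, and $\widehat N(b,\xi):=\infty$ otherwise.
\end{enumerate}
For all $b,\xi$ and $j$ we then have
\begin{equation}\label{selfsimilar}
\widehat N(b,\xi)=2^{-j}\widehat N(\delta_jb,\delta_j\xi).
\end{equation}

Let $\G_0$ be the class of gauges such that, for every $K$,
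\begin{equation}\label{G0}
\int_JN(b,b')^s\,dt\le C(N,K)\,|J|^{1-s}\quad\text{whenever }\|b\|_J\le K.
\end{equation}
By scaling it is enough to check this for $J=I$.

For $m\ge1$, a gauge $N$ on $\C^M$ belongs to $\G_m$ if the following holds. For every compact $L\subset\C\times\C^{M'}$ and every $\C^M$-valued $\Phi$ holomorphic near $L$, there are $C$ and $N^*\in\G_{m-1}$ such that
\begin{equation}\label{Gm}
\big\|\Phi_L^*N\big((y,b),(\eta,\xi)\big)\big\|_{L^q(\C,dy)}\le C|\eta|+N^*(b,\xi)\quad\text{for all }b,\eta,\xi.
\end{equation}
Here $dy$ is area measure. Membership in each class can be tested on the restrictions of $N$ to compact sets of base points. In particular, no cutoff is needed in (b) when $\Phi$ is entire.

\subsection{Properties of $\G_0$}

\begin{lemma}\label{stable0}
The class $\G_0$ is stable.
\end{lemma}

\begin{proof}
It contains $|\xi|$ because $d\ge2$. Minkowski's inequality gives (a) and (c). For (b), extend $\Phi$ smoothly from a neighborhood of $L$ and use \eqref{composition}.

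For (d), let $\|b\|_I\le K$. We have $\widehat N(b,b')=0$ a.e. on $\{b_+=0\}$. On an interval $J$ from Lemma \ref{stopping}, the index $j$ in (d) takes at most three values, with $2^{-j}$ comparable to $\rho_J$. For these values $\|\delta_jb\|_J\le C$. Indeed, the lemma handles the positive weights, and $2^{je_i}\le C$ for the others. Hence \eqref{G0} gives $\int_J\widehat N(b,b')^s\le C\rho_J^s|J|^{1-s}$, and we sum over $J$.
\end{proof}

\subsection{Properties of $\G_m$}

\begin{proposition}\label{stable}
The class $\G_m$ is stable for every $m$.
\end{proposition}

\begin{proof}
Assume that $\G_{m-1}$ is stable. Clearly $|\xi|\in\G_m$ and (a) holds, while (b) follows by composing maps. For (c), apply \eqref{Gm} to $(y,b,c)\mapsto(\Phi(y,b),c)$, and use Minkowski's inequality and (c) in $\G_{m-1}$.

It remains to fix $N\in\G_m$ and a system of weights, and to prove \eqref{Gm} for $\widehat N$. Call $\Phi$ \emph{good} at $(y_0,b_0)$ if \eqref{Gm} holds for $\widehat N$ with $L$ some compact neighborhood of this point. If $\Phi$ is good at every point of a compact set, then by (a) the estimate holds on a compact neighborhood of that set. So we must show that every $\Phi$ is good at every point. Define the \emph{order}
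$$\nu:=\min_{e_i>0}\frac{\operatorname{ord}_{y_0}\Phi_i(\cdot,b_0)}{e_i}\in[0,\infty].$$
Only finitely many values of $\nu$ lie below any given number. We may therefore treat finite orders by induction, for all $\Phi$ and $M'$ at once. We translate $(y_0,b_0)$ to the origin.

\smallskip
\noindent\emph{Case 1: $\nu=0$.} Near the origin, $[\Phi]$ is bounded above and away from zero. Only finitely many $j$ occur in (d), and we apply \eqref{Gm} for $N$ to the maps $\delta_j\Phi$.

\smallskip
\noindent\emph{Case 2: $0<\nu<\infty$.} Since $e_i\le d$, we have $\nu\ge1/d$. Let $n_i$ be the least nonnegative integer with $n_i\ge\nu e_i$. We may suppose that the minimum defining $\nu$ is attained at $i=1$, so that $n_1=\nu e_1\ge1$.

We first subtract the center. The implicit function theorem gives a holomorphic $\theta$ with $\theta(0)=0$ and $\partial_y^{n_1-1}\Phi_1(\theta(b),b)=0$. Replacing $\Phi$ by $\Phi(y+\theta(b),b)$ preserves the order and changes $\eta$ in \eqref{Gm} into $\eta-D\theta(b)\xi$. This only adds $C|\xi|$ to $N^*$. We may thus write
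$$\Phi_i(y,b)=\sum_{0\le l<n_i}g_{il}(b)y^l+y^{n_i}U_i(y,b),$$
where $g_{il}(0)=0$, $U_1(0,0)\ne0$, and the term $(i,l)=(1,n_1-1)$ is absent.

Introduce independent variables $\beta=(g,b,r,\kappa)$, with $g=(g_{il})$ and $\kappa=(\kappa_i)$, and put
$$\Psi_i(u,\beta):=\sum_lg_{il}u^l+\kappa_iu^{n_i}U_i(ru,b),\qquad\Gamma(b):=\big(g(b),b,1,(1,\dots,1)\big).$$
Give $g_{il}$ the weight $e_i-l/\nu\in(0,d]$. Give $b$, $r$ and $\kappa_i$ the nonpositive weights $0$, $-1/\nu$ and $e_i-n_i/\nu$. Denote the corresponding dilations by $\delta_j'$ and the corresponding size by $[g]'$; the latter is $0$ if there are no variables $g_{il}$. With $r_j:=2^{-j/\nu}$ we have, identically near the origin,
\begin{equation}\label{rescale}
\delta_j\Phi(y,b)=\Psi\big(y/r_j,\delta_j'\Gamma(b)\big).
\end{equation}
The map $\Psi$ is holomorphic near the compact set
$$S:=\big\{\tfrac12\le\max(|u|^\nu,[g]')\le1,\ b=0,\ r=0,\ \kappa_1=1,\ |\kappa_i|\le1\big\}.$$
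Its order at each $(u_0,\beta)\in S$ is less than $\nu$. Indeed, $\Psi_1(\cdot,\beta)$ is a polynomial of degree exactly $n_1$ with no term $u^{n_1-1}$, so it cannot vanish to order $n_1$ at $u_0\ne0$. If $u_0=0$, then some $g_{il}\ne0$, and $\Psi_i(\cdot,\beta)$ vanishes there to order at most $l<\nu e_i$. By induction, \eqref{Gm} holds for $\widehat N$ and $\Psi$ on a compact neighborhood $L'$ of $S$, with some $N^*\in\G_{m-1}$.

For $y\ne0$, define $j$ by
$$2^{-j-1}<\max(|y|^\nu,[g(b)]')\le2^{-j}.$$
If $(y,b)$ lies in a sufficiently small compact neighborhood $L$ of the origin, then $j$ is large and $b$ is small, so $(y/r_j,\delta_j'\Gamma(b))\in L'$. Fix $b$ and split the integral in $y$ according to $j$. By \eqref{selfsimilar}, \eqref{rescale} and the substitution $y=r_ju$,
\begin{equation}\label{annuli}
\big\|\Phi_L^*\widehat N\big((y,b),(\eta,\xi)\big)\big\|_{L^q(dy)}\le\sum_{\substack{j\ge0\\ [g(b)]'\le2^{-j}}}2^{-j}r_j^{2/q}\Big(\frac{C|\eta|}{r_j}+N^*\big(\delta_j'\Gamma(b),\delta_j'D\Gamma(b)\xi\big)\Big).
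\end{equation}
The coefficient of $|\eta|$ is at most $C\sum_jr_j^{\nu+2/q-1}$. This is finite because $\nu\ge1/d$ and $q<2d'$.

For the other terms, regard $N^*$ as a gauge in the variables $(\beta,c)$ that ignores $c$, and give $c$ the weight $1$. Let $N^\sharp\in\G_{m-1}$ be its homogenization. If $[g]'\le2^{-j}$, then
$$2^{-j}N^*(\delta_j'\beta,\delta_j'\zeta)=N^\sharp\big((\beta,2^{-j}),(\zeta,0)\big).$$
So the rest of \eqref{annuli} is bounded by the pull-back under $\Gamma$ of an average of $N^\sharp$, with $c_j=2^{-j}$ and $\pi_j=r_j^{2/q}$. This gauge is in $\G_{m-1}$, and $\Phi$ is good.

\smallskip
\noindent\emph{Case 3: $\nu=\infty$.} For $e_i>0$ write $\Phi_i=\sum_{l\ge0}g_{il}(b)y^l$, where now all $g_{il}(0)=0$. The ring of holomorphic germs is Noetherian. Hence there is $A\ge1$ such that, for each $i$, the germs $g_{il}$ with $l<A$ generate the ideal of all the $g_{il}$. Let $\mathfrak a_i$ be the ideal they generate among germs in $(y,b)$. The germ $\sum_{l\ge A}g_{il}y^{l-A}$ lies in $\mathfrak a_i+(y^k)$ for every $k$, hence in $\mathfrak a_i$ by Krull's intersection theorem. Therefore
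$$\Phi_i(y,b)=\sum_{l<A}g_{il}(b)\big(y^l+y^AV_{il}(y,b)\big)\qquad(e_i>0),$$
with holomorphic $V_{il}$.

Take new variables $\beta=(g,b,\kappa)$. Here $g_{il}$, for $l<A$, has weight $e_i$, the variable $b$ has weight $0$, and $\kappa_i$, present only when $e_i\le0$, has weight $e_i$. Put $\Gamma(b):=(g(b),b,(1,\dots,1))$ and
$$\Psi_i(y,\beta):=\sum_{l<A}g_{il}\big(y^l+y^AV_{il}(y,b)\big)\quad(e_i>0),\qquad\Psi_i(y,\beta):=\kappa_i\Phi_i(y,b)\quad(e_i\le0).$$
Then $\delta_j\Phi(y,b)=\Psi(y,\delta_j'\Gamma(b))$. The order of $\Psi$ is finite on the compact set
$$\big\{y=0,\ b=0,\ \tfrac12\le[g]'\le1,\ |\kappa_i|\le1\big\}.$$
By the previous cases, \eqref{Gm} holds for $\widehat N$ and $\Psi$ near this set, with some $N^*\in\G_{m-1}$.

Let $L$ be a small compact neighborhood of the origin. If $2^{-j-1}<[g(b)]'\le2^{-j}$, then $j\ge0$, and \eqref{selfsimilar} gives
$$\big\|\Phi_L^*\widehat N\big((y,b),(\eta,\xi)\big)\big\|_{L^q(dy)}\le C|\eta|+\widehat{N^*}\big(\Gamma(b),D\Gamma(b)\xi\big).$$
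This also holds when $g(b)=0$. In that case either $Dg(b)\xi\ne0$ and the right side is infinite, or $\Phi_+$ and $D\Phi_+(\eta,\xi)$ vanish for all $y$ and the left side is zero. Since $\widehat{N^*}\in\G_{m-1}$, the map $\Phi$ is good.
\end{proof}

\subsection{Properties of the roots}

For $1\le\ell\le d$ and $a,\alpha\in\C^\ell$, let $Q_\alpha(z):=\sum_i\alpha_iz^{\ell-i}$. Then $Q_\alpha/P_a$ is the derivative of $\log P_a$ in the direction $\alpha$. Summing over distinct roots, define the gauge
$$R_\ell(a,\alpha):=\sum_{P_a(\lambda)=0}\big|\operatorname{Res}_\lambda(Q_\alpha/P_a)\big|.$$
It is semialgebraic, hence Borel.

\begin{lemma}\label{rootgauge}
We have $R_\ell\in\G_m$ for all $m\ge0$ and $1\le\ell\le d$.
\end{lemma}

\begin{proof}
We use induction on $\ell$, starting from $R_1=|\alpha|$. Let $R^0$ be the restriction of $R_\ell$ to the subspace $\{a_1=0\}$. Differentiating $P_a(z)=P_{T(a)}(z+a_1/\ell)$ gives
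$$R_\ell(a,\alpha)\le|\alpha_1|+R^0\big(T(a),DT(a)\alpha\big),$$
so it suffices to treat $R^0$. Give $a_i$ the weight $i$. Near each point of the compact set $\{a_1=0,\ \frac12\le[a]\le1\}$ there is a splitting into factors of lower degree, and $R^0$ is the sum of the pull-backs of their gauges. Hence the restriction $N$ of $R^0$ to this set is in $\G_m$. Dilating the roots shows that $R^0(a,\alpha)=2^{-j}R^0(\delta_ja,\delta_j\alpha)$. Also $R^0(0,\alpha)=0$. Thus $R^0\le\widehat N\in\G_m$.
\end{proof}

Let $\Delta^m$ be the closed unit polydisc, and let $\Phi:\C^m\times\C^{M'}\to\C^d$ be a polynomial map. Apply \eqref{Gm} to $R_d$ and $\Phi$, and then $m-1$ more times to identity maps, always with $\eta=0$. Together with \eqref{G0}, this gives, for $a(w,t):=\Phi(w,b(t))$ and $\|b\|_I\le K$,
\begin{equation}\label{mixed}
\int_I\Big(\int_{\Delta^m}R_d(a,\partial_ta)^q\,dw\Big)^{s/q}dt\le C(\Phi,q,s,K).
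\end{equation}

We next record the local variation bound. For $C^{d-1,1}$ coefficients, bounds of this kind are in \cite{PR18}.

\begin{lemma}\label{local}
Let $a\in W^{d,1}(J;\C^\ell)$ with $\ell\le d$, and let $(\lambda_i)$ be a continuous system of roots. Then each $\lambda_i$ is absolutely continuous, and a.e. in $J$
\begin{equation}\label{partial}
\frac{Q_{a'}}{P_a}=-\sum_i\frac{\lambda_i'}{z-\lambda_i},\qquad\sum_i|\lambda_i'|=R_\ell(a,a').
\end{equation}
Moreover,
\begin{equation}\label{localbound}
\|\lambda_i'\|_{L^s(J)}\le C|J|^{1/s-1}\max_l\|a_l\|_J^{1/l}.
\end{equation}
\end{lemma}

\begin{proof}
The identities hold a.e. wherever the roots are locally absolutely continuous, since $\lambda_i'=\lambda_l'$ a.e. on $\{\lambda_i=\lambda_l\}$. To prove absolute continuity we use induction on $\ell$, and we may assume $a_1=0$. By splitting, the roots are locally absolutely continuous on the open set $\{a\ne0\}$. Their derivatives are integrable there because $R_\ell\in\G_0$. The roots are continuous and vanish outside this set, so they are absolutely continuous on $J$. Finally, a dilation of the roots reduces \eqref{localbound} to the case $\max_l\|a_l\|_J\le1$, which is \eqref{G0}.
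\end{proof}

We can now carry out the argument of \cite{GR}, with \eqref{localbound} in place of the variation bound for the maximal operator.

\begin{proposition}\label{continuity}
Let $a^k\to a$ in $W^{d,1}(I;\C^d)$, and let continuous systems of roots $(\lambda^k_i)$ converge uniformly to $(\lambda_i)$. Then $(\lambda_i^k)'\to\lambda_i'$ in $L^s(I)$.
\end{proposition}

\begin{proof}
We drop the index $i$. By \eqref{localbound}, the derivatives are bounded in $L^{s_1}(I)$ for some $s_1>s$, so it suffices to prove convergence in $L^1(I)$. We claim that for a.e. $t_0$ there is a slope $\alpha\in\C$ such that
\begin{equation}\label{line}
\int_J|\lambda'-\alpha|+\limsup_{k\to\infty}\int_J|(\lambda^k)'-\alpha|=o(|J|)
\end{equation}
as the interval $J\ni t_0$ shrinks.

Let $E_\ell$ be the set of times at which $\lambda$ has multiplicity $\ell$. Near a point of $E_\ell$, split off this cluster of roots. We obtain an interval $U$ and factors $P_b$ and $P_{b^k}$ of degree $\ell$, with $b^k\to b$ in $W^{d,1}(U)$. For large $k$, the functions $\lambda$ and $\lambda^k$ belong to continuous systems of roots of these factors, and are not roots of the complementary factors. Countably many such intervals cover $E_\ell$.

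On $E_\ell\cap U$ all roots of $P_b$ coincide, so $\tilde b:=T(b)$ vanishes there. At a.e. $t_0\in E_\ell\cap U$, the derivatives of $\tilde b$ up to order $d$ vanish too, and $t_0$ is a Lebesgue point of $\tilde b^{(d)}$. Taylor's formula then gives $\|\tilde b\|_J=o(|J|^d)$.

Let $c:=-b_1/\ell$ and $c^k:=-b^k_1/\ell$ be the centers, and put $\alpha:=c'(t_0)$. Since $\lambda^k-c^k$ is a root of $P_{T(b^k)}$, estimate \eqref{localbound} with exponent $1$ gives
$$\int_J|(\lambda^k)'-\alpha|\le C\max_{l\le\ell}\|T_l(b^k)\|_J^{1/l}+\int_J|(c^k)'-\alpha|.$$
As $k\to\infty$, the right side tends to $C\max_l\|\tilde b_l\|_J^{1/l}+\int_J|c'-\alpha|$. This is $o(|J|)$, because $l\le d$ and $c\in C^1$. The same bound holds for $\lambda$, which proves \eqref{line}.

Given $\varepsilon>0$, Vitali's covering theorem now provides a finite union $V$ of disjoint intervals, with $|I\setminus V|<\varepsilon$, and a step function $g_\varepsilon$ such that
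$$\int_V|\lambda'-g_\varepsilon|+\limsup_{k\to\infty}\int_V|(\lambda^k)'-g_\varepsilon|\le\varepsilon.$$
Using H\"older's inequality on $I\setminus V$, we get $\limsup_k\|(\lambda^k)'-\lambda'\|_1\le\varepsilon+C\varepsilon^{1-1/s_1}$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{proof}
\emph{Step 1: the velocity.} Divide $I$ into intervals, their number bounded in terms of $n,d,K$, such that on each of them $|p_t(o)|\ge c(n,d,K)$ for some unit vector $o$. We may work on one interval, which we rescale to $I$. After a unitary change of coordinates and division by $p_t(o)$, the polynomial $p_t$ is monic in $x_n$. In (ii), the same reduction applies to $p^k$ for large $k$ and preserves convergence.

The sets $\{x_l=1,\ |x_0|,\dots,|x_{n-1}|\le1\}$, for $0\le l<n$, cover $\PP^n$ except for the point $o$. Each is a copy of $\Delta^{n-1}\times\C$, with coordinates $(w,z)$ and $z=x_n$. They overlap only above a null set of $w$. Integrals in $w$ below include the sum over these charts; for $n=1$ there is no variable $w$.

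In each chart $p_t=P_{a(w,t)}(z)=\prod_i(z-\lambda_i)$, where $a$ is a polynomial function of $(w,p_t)$. Let $\dot\lambda_i$ be $-\operatorname{Res}_{\lambda_i}h_t(w,\cdot)$ divided by the multiplicity of $\lambda_i$, and put
$$\Lambda(w,t):=\sum_i|\dot\lambda_i|=R_d(a,\partial_ta).$$
By Lemma \ref{local}, for each $w$ and a.e. $t$, the $\dot\lambda_i$ are the time derivatives of any continuous system of roots, and $h_t(w,\cdot)$ has simple poles. By Fubini's theorem, for a.e. $t$,
\begin{equation}\label{poles}
h_t(w,z)=-\sum_i\frac{\dot\lambda_i}{z-\lambda_i}\quad\text{for a.e. }w.
\end{equation}

Outside a proper algebraic set of $w$, the set $Z_t$ consists locally of disjoint holomorphic graphs $z=\lambda_i(w)$. The rest of $Z_t$ has lower dimension. So \eqref{poles} shows that $h_t$ has at most simple poles, and $v_t$ is defined. It is a semialgebraic function of $(x,p_t,\dot p_t)$, hence jointly Borel.

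Taking $f=z-\lambda_i(w)$ in \eqref{velocity} gives $Df(v_t)=\dot\lambda_i$. Thus $v_t$ is the normal component of the vertical vector $(0,\dot\lambda_i)$. In particular $|v_t|\le C|\dot\lambda_i|$, and $|v_t|$ is a constant multiple of $|\dot\lambda_i|/|Df|$. The map $(w,z)\mapsto(w,f)$ preserves Lebesgue measure. So, by the coarea formula, the volume element of the graph is a constant multiple of $\Theta|Df|^2dw$, where $\Theta:=(1+|w|^2+|z|^2)^{-n-1}$ is the Fubini--Study density. Hence
\begin{equation}\label{energy}
\int|v_t|^2d\mu_t=c_{n,d}\int\sum_i\Theta(w,\lambda_i)|\dot\lambda_i|^2\,dw,\qquad\int|v_t|^qd\mu_t\le C\int\Lambda^q\,dw\quad(q\ge2).
\end{equation}
Now \eqref{mixed} gives the bound in (i) for $2\le q<2d'$, and H\"older's inequality gives it for smaller $q$. From \eqref{poles} we also get
\begin{equation}\label{hbound}
\|h_t\|_{L^r(\PP^n)}\le C_r\|\Lambda(\cdot,t)\|_{L^r(dw)}\qquad(1\le r<2).
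\end{equation}

\smallskip
\noindent\emph{Step 2: the continuity equation.} For smooth real $\varphi$, put $\Omega_\varphi:=\frac i{2\pi}\partial\bar\partial\varphi\wedge\omega^{n-1}$. The Poincar\'e--Lelong formula says that
\begin{equation}\label{PL}
\int\varphi\,d\mu_p=\int\varphi\,\omega^n+\frac2d\int\log\frac{|p(x)|}{|x|^d}\,\Omega_\varphi.
\end{equation}
The logarithm depends continuously on $p$ in $L^1(\PP^n)$, so $p\mapsto\mu_p$ is weakly continuous. We claim that for a.e. $t$ and all $\varphi$,
\begin{equation}\label{residue}
\frac2d\int\operatorname{Re}h_t\ \Omega_\varphi=\int\langle\nabla\varphi,v_t\rangle\,d\mu_t.
\end{equation}

Fix $t$ such that \eqref{poles} holds and $\Lambda(\cdot,t)\in L^2$, and let $\Sigma$ be the singular locus of the set $Z_t$. Let $\sigma$ be a smooth $(n,n-1)$-form vanishing near $\Sigma$. Apply Stokes' theorem locally outside the tubes $\{|f|<\varepsilon\}$ and use \eqref{velocity}. This gives
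$$\int h_t\,\bar\partial\sigma=2\pi i\int_{Z_t\setminus\Sigma}\ell\ \iota_{v_t^{1,0}}\sigma,$$
where $\ell$ is the multiplicity.

This identity extends to every smooth $(n,n-1)$-form. Indeed, $\Sigma$ is algebraic of complex codimension at least two in $\PP^n$, so its $\varepsilon$-neighborhood has volume $O(\varepsilon^4)$. There are thus cutoffs $0\le\chi_\varepsilon\le1$, vanishing near $\Sigma$ and tending to $1$ elsewhere, with $\|\nabla\chi_\varepsilon\|_3\to0$. We apply the identity to $\chi_\varepsilon\sigma$ and pass to the limit, using $h_t\in L^{3/2}$ and $v_t\in L^1(\mu_t)$.

Now take $\sigma=\partial\varphi\wedge\omega^{n-1}$, for which $\bar\partial\sigma=2\pi i\,\Omega_\varphi$. Since $v_t$ is normal, $\iota_{v_t^{1,0}}\omega$ restricts to zero on $Z_t$. So $\iota_{v_t^{1,0}}\sigma$ restricts to $\partial\varphi(v_t)\,\omega^{n-1}$. Taking real parts proves \eqref{residue}.

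By \eqref{hbound} and \eqref{mixed}, $h\in L^1(I\times\PP^n)$. Hence, for a.e. $x$, the $C^1$ function $t\mapsto p_t(x)$ has no zeros, and $\log|p_t(x)|$ is a primitive of $\operatorname{Re}h_t(x)$. From \eqref{PL} and \eqref{residue} we conclude that
\begin{equation}\label{CE}
\int\varphi\,d\mu_{t_2}-\int\varphi\,d\mu_{t_1}=\int_{t_1}^{t_2}\!\!\int\langle\nabla\varphi,v_t\rangle\,d\mu_t\,dt.
\end{equation}

\smallskip
\noindent\emph{Step 3: the metric speed.} We use the superposition principle \cite[Theorem 8.2.1]{AGS}. It applies to a weakly continuous curve of probability measures on a Euclidean space that satisfies \eqref{CE}, with $\iint|v_t|^r\,d\mu_t\,dt<\infty$ for some $r>1$. It provides a random absolutely continuous curve $\gamma$, with $\gamma'=v_t(\gamma)$ a.e., such that $\gamma(t)$ has law $\mu_t$. The hypothesis holds here for $1<r<d'$, and $\gamma$ almost surely stays in the embedded $\PP^n$. Minkowski's inequality yields
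$$\W_q(\mu_{t_1},\mu_{t_2})\le\int_{t_1}^{t_2}\|v_t\|_{L^q(\mu_t)}\,dt.$$

For the converse, let $1<q<\infty$ and put
$$m(t):=\liminf_{\tau\to0}\W_q(\mu_t,\mu_{t+\tau})/|\tau|.$$
Integrate the inequality
$$|\varphi(x)-\varphi(y)|\le\big(|\nabla\varphi(x)|+C_\varphi\operatorname{dist}(x,y)\big)\operatorname{dist}(x,y)$$
against an optimal plan and use \eqref{CE}. For a.e. $t$ with $m(t)<\infty$ we obtain
$$\Big|\int\langle\nabla\varphi,v_t\rangle\,d\mu_t\Big|\le m(t)\,\|\nabla\varphi\|_{L^{q/(q-1)}(\mu_t)},$$
first for a countable $C^1$-dense set of $\varphi$, and then for all smooth $\varphi$.

Every smooth normal field with compact support in $Z_t\setminus\Sigma$ is the restriction of a gradient. To see this, use a partition of unity and local functions $\operatorname{Re}(\psi f)$ with $\psi$ smooth. These fields are dense among the normal fields in $L^r(\mu_t)$ for every $r<\infty$. Therefore
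\begin{equation}\label{lower}
\|v_t\|_{L^q(\mu_t)}\le m(t)\quad\text{for a.e. }t,
\end{equation}
and (i) is proved.

\smallskip
\noindent\emph{Step 4: continuity.} Choose $s<s_1<d'$ and $\max(q,2)<q_1<2d'$. Put
$$F_k(w,t):=\Big(\sum_i\Theta(w,\lambda_i^k)|\dot\lambda_i^k|^2\Big)^{1/2},$$
and define $F$ in the same way from $p$.

Fix $w$. By \eqref{localbound}, any sequence of continuous systems of roots has a uniformly convergent subsequence. Since $F$ does not depend on the system, Proposition \ref{continuity} gives $F_k(w,\cdot)\to F(w,\cdot)$ in $L^1(I)$. These norms are bounded uniformly in $k$ and $w$, so $F_k\to F$ in $L^1(dw\,dt)$. By \eqref{mixed} with exponent $q_1$ and H\"older's inequality, $F_k\to F$ in $L^1(I;L^2(dw))$. In view of \eqref{energy},
$$\|v^k_t\|_{L^2(\mu^k_t)}\to\|v_t\|_{L^2(\mu_t)}\quad\text{in }L^1(I).$$
Also $h^k\to h$ a.e., and $h^k$ is bounded in $L^{s_1}(I\times\PP^n)$ by \eqref{hbound} and \eqref{mixed}. Hence $h^k\to h$ in $L^1(I\times\PP^n)$.

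Every subsequence thus has a further subsequence along which, for a.e. $t$, the $L^2$ norms of the velocities converge and $h^k_t\to h_t$ in $L^1(\PP^n)$. Fix such a $t$. Expanding the square and using \eqref{residue}, we find that
$$\|v^k_t-\nabla\varphi\|_{L^2(\mu^k_t)}\to\|v_t-\nabla\varphi\|_{L^2(\mu_t)}$$
for every smooth $\varphi$. Since $(\nabla\varphi)_\#\mu^k_t\to(\nabla\varphi)_\#\mu_t$ in $\W_2$, it follows that
$$\limsup_k\W_2(\dot\mu^k_t,\dot\mu_t)\le2\|v_t-\nabla\varphi\|_{L^2(\mu_t)}.$$
The right side can be made arbitrarily small, by the density observed in Step 3. So $\W_2(\dot\mu^k_t,\dot\mu_t)\to0$ in measure on $I$.

Let $B_k(t):=1+\|v^k_t\|_{L^{q_1}(\mu^k_t)}+\|v_t\|_{L^{q_1}(\mu_t)}$, which is bounded in $L^{s_1}(I)$ by (i). Applying H\"older's inequality to an optimal plan for $\W_2$ gives, for some $\vartheta\in(0,1]$,
$$\W_q(\dot\mu^k_t,\dot\mu_t)\le C\,\W_2(\dot\mu^k_t,\dot\mu_t)^\vartheta B_k(t)^{1-\vartheta}\le C'B_k(t).$$
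The left side therefore tends to zero in measure and is bounded in $L^{s_1}(I)$. So it tends to zero in $L^s(I)$. It dominates the difference of the speeds, and (ii) follows.

\smallskip
\noindent\emph{Step 5: sharpness.} For $p_t=x_n^d-tx_0^d$, the speed is at least $ct^{-1/d'}$, which is not in $L^{d'}(I)$.

Next let $\varsigma:=d-1+\gamma<d$. As $\tau\to\infty$, the curves $x_n^d-\tau^{-\varsigma}e^{i\tau t}x_0^d$ are bounded in $C^{d-1,\gamma}$, while their speeds are at least $c\tau^{1-\varsigma/d}$.

Finally, let $n\ge2$ and consider
$$p^\tau_t:=x_n^d-\varepsilon\,x_0^{d-1}(x_1-e^{i\tau t}x_0),\qquad\varepsilon:=\frac{\tau^{-d}}{\log\log\tau}.$$
As $\tau\to\infty$, these curves converge in $C^d$ to the constant curve $x_n^d$. In the chart $x_0=1$, put $\zeta:=x_1-e^{i\tau t}$. On the region
$$\varepsilon^{1/(d-1)}<|\zeta|<1,\qquad|x_2|,\dots,|x_{n-1}|\le1,$$
the sheets $x_n=(\varepsilon\zeta)^{1/d}$ have slope at most $1$. There $|v_t|$ is comparable to $\tau\varepsilon^{1/d}|\zeta|^{-1/d'}$. Consequently,
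$$\int|v_t|^{2d'}d\mu_t\ge c\,(\tau\varepsilon^{1/d})^{2d'}\log\frac1\varepsilon\longrightarrow\infty,$$
uniformly in $t$. By \eqref{lower}, the $\W_q$-lengths tend to infinity for every $q\ge2d'$, although the limit curve has length zero. This proves (iii).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGS} L. Ambrosio, N. Gigli and G. Savar\'e, \emph{Gradient flows in metric spaces and in the space of probability measures}, 2nd ed., Birkh\"auser, 2008.

\bibitem{ACL} P. Antonini, F. Cavalletti and A. Lerario, \emph{Optimal transport between algebraic hypersurfaces}, Geom. Funct. Anal. \textbf{35} (2025).

\bibitem{BM} E. Bierstone and P. D. Milman, \emph{Semianalytic and subanalytic sets}, Publ. Math. IH\'ES \textbf{67} (1988), 5--42.

\bibitem{Br} M. D. Bronshtein, \emph{Smoothness of roots of polynomials depending on parameters}, Sibirsk. Mat. Zh. \textbf{20} (1979), 493--501.

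\bibitem{DD} J. Denef and L. van den Dries, \emph{$p$-adic and real subanalytic sets}, Ann. of Math. (2) \textbf{128} (1988), 79--138.

\bibitem{GG} M. Ghisi and M. Gobbino, \emph{Higher order Glaeser inequalities and optimal regularity of roots of real functions}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{12} (2013), 1001--1021.

\bibitem{GR} C. Gonz\'alez-Riquelme, \emph{Continuity for the one-dimensional centered Hardy--Littlewood maximal operator at the derivative level}, arXiv:2109.09691.

\bibitem{Kato} T. Kato, \emph{Perturbation theory for linear operators}, 2nd ed., Springer, 1976.

\bibitem{PR16} A. Parusi\'nski and A. Rainer, \emph{Regularity of roots of polynomials}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{16} (2016), 481--517.

\bibitem{PR18} A. Parusi\'nski and A. Rainer, \emph{Optimal Sobolev regularity of roots of polynomials}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{51} (2018), 1343--1387.

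\bibitem{PR24} A. Parusi\'nski and A. Rainer, \emph{On the continuity of the solution map for polynomials}, arXiv:2410.01326.

\bibitem{PR26} A. Parusi\'nski and A. Rainer, \emph{Natural reparameterization and continuity of the solution map for polynomials}, arXiv:2609.39389.

\bibitem{Sp} S. Spagnolo, \emph{Local and semi-global solvability for systems of non-principal type}, Comm. Partial Differential Equations \textbf{25} (2000), 1115--1141.

\end{thebibliography}
\end{document}
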